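# The instabilities of wavelet phase retrieval are slow phase modulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a function from the modulus of its wavelet transform, observed at the scales $a^j$. This problem is not uniformly stable: a phase which is slow in time and scale can change the signal a lot and the modulus very little. Mallat and Waldspurger suggested that this is the only source of instability, and that this is not specific to Cauchy wavelets.

We prove it for an explicit dense class of wavelets, made of finite combinations of Cauchy wavelets. The estimate is of Hölder type and uniform over the unit ball. It holds for every dilation factor and requires no lower bound or connectivity assumption on the modulus. We deduce the same description of the instabilities, without a rate, for a generic wavelet.

For Cauchy wavelets, we bound the weighted variation of the phase with every exponent smaller than $1$, which is optimal. We also treat wavelets of Morlet type when all scales are observed.

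## 1 Introduction

In a phase retrieval problem, one observes the moduli of linear measurements of an unknown vector and looks for this vector, up to a global phase. For frames in infinite dimension, the solution never depends on the data in a uniformly continuous way [Cahill et al., 2016; Alaifari and Grohs, 2017]. The stability question therefore splits into two:

- Which pairs of signals have almost the same measurements?
- How accurately is a signal determined, once these ambiguities are accepted?

We consider the wavelet transform. Given a wavelet $\psi$ and a dilation factor $a>1$, we set $\hat\psi_j(\omega)=\hat\psi(a^j\omega)$ and
$$Wf=(f\star\psi_j)_{j\in\mathbb Z},\qquad Uf=(|f\star\psi_j|)_{j\in\mathbb Z}.$$
The scalogram $Uf$ is a standard representation of sounds, and the first layer of the scattering transform. The first question asks what this representation forgets.

[Mallat and Waldspurger, 2015] proved that $Uf$ determines the analytic signal $f$, up to a global phase, when $\psi$ is a Cauchy wavelet. They also observed that, if $\phi_j(t)$ varies slowly in $j$ and $t$ wherever $Wf$ is not small, then $e^{i\phi}Wf$ is close to a wavelet transform $Wg$, so that $Ug\approx Uf$. Every instability they found numerically was of this kind. They proved a partial converse, for Cauchy wavelets and $a\le2$, on long intervals where the moduli are bounded from below. Its constants depend on the signals. They left open both the general converse and the extension to other wavelets.

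Later stability results are also conditional on the signal. [Alaifari et al., 2019] recover the Cauchy wavelet transform, observed at all scales, on regions where it is bounded from below apart from some holes. For the Gabor transform, [Grohs and Rathmair, 2019, 2021] bound the stability constant in terms of the connectivity of the spectrogram, and [Bertolini et al., 2026] prove Lipschitz stability at a dense set of signals. [Cheng et al., 2021] pass from local stability, which they assume, to global stability. [Führ and Getter, 2025] show that poor connectivity causes instability for general wavelets; their converse is for real measurements.

For other wavelets, even uniqueness is delicate, because only Cauchy-type wavelets give holomorphic transforms [Holighaus et al., 2019]. There are results for band-limited signals [Alaifari et al., 2023; Liu et al., 2026], and [Führ, 2026] constructs wavelets for which uniqueness holds on $L^2$ when all scales are observed.

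In this text, the scales are discrete, the signals are arbitrary, and the constants do not depend on them.

### 1.1 Outline and results

In section 2, we define the variation $V_R(f,\phi)$ of a phase $\phi$. It is the oscillation of $e^{i\phi}$ over time-scale boxes of size $R$, averaged with the weight $|Wf|^2$. We check that phases of small variation create instabilities.

Section 3 contains a general tool. It gives a Hölder estimate as soon as uniqueness can be proved in a certain differential ring.

In section 4, we prove our main result.

**Theorem.** *Let $a>1$, $p>0$ and $\hat\psi(\omega)=\omega^pT(\omega)e^{-\omega}1_{\omega>0}$, where $T$ is a polynomial with $T(0)=1$ and $\operatorname{Re}T'(0)\ne1$. For each $R$, there exist $C,\theta>0$ with the following property. For all analytic signals $f,g$ of norm at most $1$, there is a phase $\phi$ such that*
$$\|Wg-e^{i\phi}Wf\|+V_R(f,\phi)\le C\,\|Uf-Ug\|^\theta .$$

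Cauchy wavelets correspond to $T=1$.

In section 5, we show that, for a generic wavelet in the sense of Baire, the left-hand side still tends to $0$ with $\|Uf-Ug\|$, uniformly in $f$ and $g$. We also prove a Hölder estimate for wavelets of Morlet type, observed at all scales.

In section 6, we return to Cauchy wavelets and obtain an almost Lipschitz bound for the derivative of the phase.

### 1.2 Notations

We write $\hat f(\omega)=\int f(x)e^{-i\omega x}dx$. Signals belong to $L^2_+=\{f\in L^2(\mathbb R):\hat f=0\text{ on }\mathbb R_-\}$. For a sequence of functions, $\|h\|^2=\sum_j\|h_j\|_2^2$. We have $\|Wf\|\le\|\psi\|_*\|f\|_2$, where
$$\|\psi\|_*^2=\operatorname*{ess\,sup}_{\omega>0}\sum_j|\hat\psi(a^j\omega)|^2 .$$

The numbers $a>1$ and $p>0$ are fixed. We denote by $\mathcal S_p$ the space of wavelets $\hat\psi(\omega)=\omega^pm(\omega)1_{\omega>0}$, where $m$ is a Schwartz function on $[0,\infty)$. It is a Fréchet space for the Schwartz seminorms of $m$, and $\|\cdot\|_*$ is continuous on it.

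The upper and lower half-planes are $\mathbb H$ and $\mathbb H^-$. For a holomorphic $F$, we set $F^*(z)=\overline{F(\bar z)}$. The letter $C$ denotes constants which never depend on the signals.

## 2 Slow phases and local distance

### 2.1 Definitions

For an integer $R\ge1$ and $(j,x)\in\mathbb Z\times\mathbb R$, we define a box and its local norm:
$$\Box_R(j,x)=\{(k,u):|k-j|\le R,\ |u-x|\le Ra^j\},$$
$$\|h\|_{R;j,x}^2=a^{-j}\sum_{|k-j|\le R}\int_{|u-x|\le Ra^j}|h_k(u)|^2du .$$
By Fubini's theorem,
$$\sum_j\int\|h\|_{R;j,x}^2\,dx=2R(2R+1)\|h\|^2. \tag{2.1}$$

A *phase* is a sequence $\phi=(\phi_j)$ of piecewise continuous real functions. Let $\operatorname{osc}_R\phi(j,x)$ be the diameter of $\{e^{i\phi_k(u)}:(k,u)\in\Box_R(j,x)\}$. We set
$$V_R(f,\phi)^2=\sum_j\int|f\star\psi_j(x)|^2\,\operatorname{osc}_R\phi(j,x)^2\,dx .$$
The points around which the phase varies by more than $\eta$ carry an energy of at most $V_R^2/\eta^2$. So a small $V_R$ means that $\phi$ is slow in time and scale, except where $Wf$ has little energy.

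We also introduce a distance which allows a different constant phase on each box:
$$e_R(j,x)=\min_{|c|=1}\|Wg-cWf\|_{R;j,x},\qquad d_R(f,g)^2=\sum_j\int e_R(j,x)^2dx .$$
It increases with $R$. By (2.1), $\|Uf-Ug\|\le d_R(f,g)$.

### 2.2 Slow phases create instabilities

The next proposition is a quantitative form of the construction of [Mallat and Waldspurger, 2015, section 4.2].

**Proposition 2.1.** *Let $\psi\in\mathcal S_p$ be such that $\sum_j|\hat\psi_j|^2$ does not vanish on $(0,\infty)$. There exist $C$ and a sequence $\eta_R\to0$ such that, for each $f$ and each phase $\phi$, some $g\in L^2_+$ satisfies, for all $R$,*
$$\|Uf-Ug\|\le\|Wg-e^{i\phi}Wf\|\le C\,V_R(f,\phi)+\eta_R\|f\|_2 .$$

*Proof.* Take $\chi\ge0$ in $C_c^\infty(0,\infty)$, equal to $1$ on a large interval. Define $\tilde\psi$ by its Fourier transform $\chi\overline{\hat\psi}/\sum_j(\chi|\hat\psi|^2)(a^j\cdot)$. Then $f=\sum_jf\star\psi_j\star\tilde\psi_j$. For $g=\sum_j\big(e^{i\phi_j}(f\star\psi_j)\big)\star\tilde\psi_j$,
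$$g\star\psi_k(t)-e^{i\phi_k(t)}f\star\psi_k(t)=\sum_j\int\big(e^{i\phi_j(u)}-e^{i\phi_k(t)}\big)\,f\star\psi_j(u)\;\tilde\psi_j\star\psi_k(t-u)\,du .$$
The difference of exponentials is at most $\operatorname{osc}_R\phi(j,u)$ if $(k,t)\in\Box_R(j,u)$, and at most $2$ otherwise.

The Fourier transform of $\tilde\psi\star\psi_l$ has a fixed compact support and a $C^2$ norm $O(a^{-p|l|})$. So $C=\sum_l\int|\tilde\psi\star\psi_l|$ is finite. Young's inequality gives the result, with $\eta_R$ equal to $2\|\psi\|_*$ times the part of this sum of integrals which lies outside $\Box_R(0,0)$. ∎

### 2.3 From the local distance to a slow phase

To prove the converse, it is enough to bound $d_R$.

**Proposition 2.2.** *Assume $\|\psi\|_*<\infty$. For each $R$, there exist $R'$ and $C$ such that, for all $f,g$, some phase $\phi$ satisfies*
$$\|Wg-e^{i\phi}Wf\|+V_R(f,\phi)\le C\,d_{R'}(f,g).$$

*Proof.* Choose $R_1$, then $R'$, so large that
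$$\Box_1(j,x)\subset\Box_{R_1}(k,u')\subset\Box_{R'}(j,x)$$
whenever $(k,u)\in\Box_{R+1}(j,x)$ and $|u'-u|\le a^k$. On each interval $[la^k,(l+1)a^k)$, let $e^{i\phi_k}$ be a constant which achieves the minimum in $e_{R_1}(k,la^k)$. The inclusions give
$$\|Wg-e^{i\phi_k(u)}Wf\|_{1;j,x}\le C\,e_{R'}(j,x)\qquad\forall(k,u)\in\Box_{R+1}(j,x).$$
Comparing two such inequalities yields
$$\operatorname{osc}_{R+1}\phi(j,x)\,\|Wf\|_{1;j,x}\le C\,e_{R'}(j,x).$$
When $|u-x|\le a^j$, we have $\operatorname{osc}_R\phi(j,u)\le\operatorname{osc}_{R+1}\phi(j,x)$. Therefore
$$\|Wg-e^{i\phi}Wf\|_{1;j,x}^2+a^{-j}\int_{|u-x|\le a^j}|f\star\psi_j(u)|^2\operatorname{osc}_R\phi(j,u)^2du\le C\,e_{R'}(j,x)^2 .$$
We integrate in $x$ and sum over $j$. ∎

## 3 From uniqueness to stability

Reconstruction formulas divide by functions which may vanish, and this is why lower bounds on the modulus appear in stability theorems. We avoid them by working in a ring where errors of Hölder size are equal to zero. This ring has no zero divisors, so divisions are allowed.

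The construction is in the spirit of asymptotic fields [Lightstone and Robinson, 1975], and borrows its vocabulary from [Colombeau, 1984]. In finite dimension, Hölder stability can be deduced from uniqueness by the Łojasiewicz inequality; see [Cârstea, 2026].

### 3.1 Holomorphic functions up to negligible errors

Let $\Omega\subset\mathbb C^m$ be open and connected. A *real cube* is a set $z_0+[0,\ell]^m$ with $\ell>0$. We need two classical estimates, whose proofs are recalled in appendix A.

**Lemma 3.1.**

*(i) Each real cube $I\subset\Omega$ contains a real cube $I'$ with the following property. For each compact $K\subset\Omega$, there are a compact $K'\subset\Omega$ and $\tau\in(0,1]$ such that, if $h$ is holomorphic on $\Omega$ and $|h|\le1$ on $K'$,*
$$\sup_K\log|h|\le\frac{\tau}{|I'|}\int_{I'}\log|h| .$$
*Consequently, by Jensen's inequality, for $q>0$ and all holomorphic $h$,*
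$$\sup_K|h|^q\le C\Big(\int_I|h|^q\Big)^\tau\Big(\sup_{K'}|h|^q\Big)^{1-\tau}. \tag{3.1}$$

*(ii) Let $K,K'\subset\mathbb C$ be closed discs, with $K$ in the interior of $K'$. There is $C$ such that, if $h$ is holomorphic near $K'$ and $|h|\le1$ on $K'$, then $|h|\ge(\sup_K|h|)^C$ on some circle which lies in $K'$ and encloses $K$.*

We fix a non-principal ultrafilter on $\mathbb N$. "For almost all $n$" means "for all $n$ in some set of the ultrafilter". Let $\delta_n>0$ tend to $0$. A sequence $(h_n)$ of holomorphic functions on $\Omega$ is called:

- *moderate* if, for each compact $K$ and each $\eta>0$, $\sup_K|h_n|\le\delta_n^{-\eta}$ for almost all $n$;
- *negligible* if, for each compact $K$, there is $\eta>0$ such that $\sup_K|h_n|\le\delta_n^\eta$ for almost all $n$.

Let $\mathcal A(\Omega)$ be the ring of moderate sequences modulo negligible ones. The same definitions for sequences of numbers give a ring $\mathbb K\supset\mathbb C$. It is a field: if $(c_n)$ is not negligible, then for each $\eta>0$ we have $|c_n|>\delta_n^\eta$ for almost all $n$.

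Differentiation is well defined on $\mathcal A(\Omega)$, by Cauchy's estimates. So are the map $h\mapsto h^*$, composition with a fixed holomorphic map, and evaluation of a variable along a sequence which stays in a compact set.

**Lemma 3.2.**

*(i) If $h$ is moderate and $\int_I|h_n|^q$ is negligible for some real cube $I$ and some $q>0$, then $h=0$ in $\mathcal A(\Omega)$. In particular, restriction to a smaller open set is injective.*

*(ii) $\mathcal A(\Omega)$ is an integral domain.*

*(iii) An element of its field of fractions whose partial derivatives all vanish belongs to $\mathbb K$.*

The proof is in appendix B.

### 3.2 The transfer lemma

Suppose that each $f$ in the unit ball of $L^2_+$ defines holomorphic functions $F_{j,x}$ on $\Omega$, indexed by $(j,x)\in\mathbb Z\times\mathbb R$ and continuous in $x$. Suppose that, for each compact $K$,
$$\sum_j\int\sup_K|F_{j,x}|^2dx\le C_K. \tag{3.2}$$
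The functions attached to $g$ are denoted by $G_{j,x}$. Suppose also that each pair $(f,g)$ has a measurement error $\Delta=\Delta(f,g)\in[0,C]$.

A *functional* is a map $\Phi$ from pairs of holomorphic functions on $\Omega$ to $[0,\infty)$, continuous for locally uniform convergence, such that $\Phi(tF,tG)=t^2\Phi(F,G)$ for $t\ge0$. It is then bounded by $C\sup_K(|F|^2+|G|^2)$ for some compact $K$. We write
$$\langle\Phi\rangle=\sum_j\int\Phi(F_{j,x},G_{j,x})\,dx .$$
We say that $\Phi$ is *controlled* if there are $C,\theta>0$ such that $\langle\Phi\rangle\le C\Delta^\theta$ for all $f,g$ in the unit ball.

**Lemma 3.3.** *Let $\Phi_1,\Phi_2,\dots$ be controlled functionals and let $\Phi$ be a functional. Assume that, for every $(\delta_n)$ and all moderate $(F_n),(G_n)$,*
$$\big(\Phi_l(F_n,G_n)\text{ is negligible for each }l\big)\ \Longrightarrow\ \Phi(F_n,G_n)\text{ is negligible.}$$
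*Then $\Phi$ is controlled.*

*Proof.* Let $(K_n)$ be an exhaustion of $\Omega$ by compact sets with non-empty interior, and let $M_n=\sup_{K_n}(|F|^2+|G|^2)$. We claim that, for some $n$,
$$\Phi\le n\,(\Phi_1+\dots+\Phi_n)^{1/n}M_n^{1-1/n}\quad\text{for all }F,G. \tag{3.3}$$
Otherwise, for each $n$, there are $F_n,G_n$ with $M_n=1$ and a number $\delta_n>0$ such that
$$(\Phi_1+\dots+\Phi_n)(F_n,G_n)\le\delta_n,\qquad n\,\delta_n^{1/n}<\Phi(F_n,G_n).$$
The right-hand side of the last inequality is bounded for large $n$, so $\delta_n\to0$. For this sequence $(\delta_n)$, the functions $F_n,G_n$ are moderate and each $\Phi_l(F_n,G_n)$ is negligible, while $\Phi(F_n,G_n)$ is not. This contradicts the assumption.

The conclusion follows from (3.3), Hölder's inequality and (3.2). ∎

## 4 Stability for combinations of Cauchy wavelets

### 4.1 Statement and main principle

In this section,
$$\hat\psi(\omega)=\rho(\omega)\,\omega^pT(\omega)e^{-\omega}1_{\omega>0},\qquad T(\omega)=\sum_{k=0}^dt_k\omega^k,\qquad t_0=1,\quad\operatorname{Re}t_1\ne1, \tag{4.1}$$
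with the convention $t_1=0$ if $d=0$. The function $\rho$ is bounded and satisfies $\rho(a\omega)=\rho(\omega)$. It can be chosen so as to make $W$ an isometry.

**Theorem 4.1.** *Let $\psi$ be of the form (4.1). For each $R$, there exist $C,\theta>0$ such that, for all $f,g\in L^2_+$ of norm at most $1$,*
$$\|Uf-Ug\|\le d_R(f,g)\le C\,\|Uf-Ug\|^\theta .$$

With proposition 2.2, this gives the theorem of the introduction.

We apply section 3 with $\Omega=\mathbb H$ and
$$F_{j,x}(z)=\frac1{2\pi}\int_0^\infty\hat f(\omega)\rho(\omega)(a^j\omega)^pe^{i\omega(x+a^jz)}d\omega,$$
$$\Delta=\sum_j\big\||f\star\psi_j|^2-|g\star\psi_j|^2\big\|_1\le2\|\psi\|_*\|Uf-Ug\| .$$
Plancherel's formula gives
$$\sum_j\int|F_{j,x}(z)|^2dx\le C(\operatorname{Im}z)^{-2p}, \tag{4.2}$$
and (3.2) follows by the mean value inequality. Each $F_{j,x}$ is bounded, with all its derivatives, on every half-plane $\operatorname{Im}z\ge s>0$. For $\alpha=a^{-n}$ and $t\in\mathbb R$,
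$$F_{j,x}(t+\alpha z)=\alpha^{-p}F_{j-n,\,x+a^jt}(z). \tag{4.3}$$

For any holomorphic $F$ on $\mathbb H$, we define two polynomials in $y$:
$$A(z,y)=\sum_kt_ky^k(-i\partial_z)^kF(z),\qquad\tilde A(w,y)=\sum_k\bar t_ky^k(i\partial_w)^kF^*(w).$$
Here $z\in\mathbb H$ and $w\in\mathbb H^-$. For real $y$, $\tilde A(\bar z,y)=\overline{A(z,y)}$. We define $B,\tilde B$ in the same way from $G$. When $F=F_{j,x}$,
$$f\star\psi_{j+k}(x+a^jt)=a^{kp}A(t+ia^k,a^k). \tag{4.4}$$
The difference of the squared moduli thus extends to the holomorphic function
$$S(z,w)=A(z,y)\tilde A(w,y)-B(z,y)\tilde B(w,y),\qquad y=\frac{z-w}{2i}.$$
The functionals
$$\sigma_k=\int_0^1|S(t+ia^k,t-ia^k)|\,dt\qquad(k\in\mathbb Z)$$
are controlled, since $\langle\sigma_k\rangle=a^{-2kp}\Delta$. If $F,G$ are moderate and $\sigma_k$ is negligible, lemma 3.2 gives
$$S(w+2ia^k,w)=0\quad\text{in }\mathcal A(\{-2a^k<\operatorname{Im}w<0\}). \tag{4.5}$$

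The proof has three steps.

1. Each equation (4.5) is linear in the derivatives of $F^*$ and $G^*$. With $2d+2$ scales we eliminate them, and obtain a small determinant which is holomorphic on a whole half-plane.
2. We use this at very fine scales, and carry the smallness up to height $1$. There, the fine scales are so close to each other that we can differentiate with respect to the scale.
3. We deduce that $B/A$ is rational in $y$. Finitely many scales then determine all the others, and an expansion at $y=0$ shows that $G/F$ is constant.

For $d=0$, a determinant of this kind appears in [Mallat and Waldspurger, 2015, appendix C]. The limit of fine scales is used for band-limited signals in [Alaifari et al., 2023]. The second step makes this limit available for signals with no regularity.

**Remark 4.2.** The relations (4.5) alone are not enough. Take $a=2$, $T=1$, $F=e^{\lambda z}+ie^{-\lambda z}$ and $G=e^{\lambda z}-ie^{-\lambda z}$, with $\lambda=2^n\pi$. Then $|F|^2-|G|^2=4\sin(2\lambda\operatorname{Im}z)$ vanishes on all the lines $\operatorname{Im}z=2^k$ with $k\ge-n$.

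### 4.2 Elimination of the conjugate functions

Let $N=2d+2$ and $q=2/N$. For $\mathbf y=(y_1,\dots,y_N)$, let $D(w;\mathbf y)$ be the determinant of the $N\times N$ matrix whose $l$-th row is
$$\Big(\big(y_l^kA(w+2iy_l,y_l)\big)_{0\le k\le d},\ \big(y_l^kB(w+2iy_l,y_l)\big)_{0\le k\le d}\Big).$$
It is holomorphic wherever all the points $w+2iy_l$ are in $\mathbb H$. It is homogeneous of degree $N$ in $(F,G)$.

**Lemma 4.3.** *If all the $y_l$ are integer powers of $a$, then $|D(0;\mathbf y)|^q$ is controlled.*

*Proof.* We use lemma 3.3. Let $F,G$ be moderate, with all the $\sigma_k$ negligible, and let $y_*=\min_ly_l$. By (4.5), on the strip $-2y_*<\operatorname{Im}w<0$, the matrix annihilates the vector
$$\Big(\big(\bar t_k(i\partial_w)^kF^*\big)_k,\ \big(-\bar t_k(i\partial_w)^kG^*\big)_k\Big).$$
If this vector is not zero, then $D=0$ on the strip, because the ring is an integral domain. If it is zero, then $F=G=0$ because $t_0=1$, and again $D=0$. By lemma 3.2(i), $D(\cdot\,;\mathbf y)=0$ on the half-plane $\operatorname{Im}w>-2y_*$, which contains $0$. ∎

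### 4.3 Using the fine scales

**Lemma 4.4.** *For each multi-index $\nu\in\mathbb N^N$, the functional*
$$\Psi_\nu=\int_0^1|\partial_{\mathbf y}^\nu D(t+i;0)|^q\,dt$$
*is controlled.*

*Proof.* Let $Y$ be the finite grid $\prod_l\{1,a,\dots,a^{\nu_l}\}$. Take $\mathbf y\in Y$ and $\alpha=a^{-n}$, with $n\ge0$.

For the pair $(F_{j,x},G_{j,x})$, the function $w\mapsto D(w;\alpha\mathbf y)$ is holomorphic and bounded on the closed upper half-plane. By subharmonicity,
$$|D(i;\alpha\mathbf y)|^q\le\int|D(t;\alpha\mathbf y)|^q\frac{dt}{\pi(1+t^2)} .$$
A real shift of $w$ amounts to a shift of $x$, so
$$\langle|D(i;\alpha\mathbf y)|^q\rangle\le\langle|D(0;\alpha\mathbf y)|^q\rangle .$$
By (4.3), the value of $D(0;\alpha\mathbf y)$ at the index $(j,x)$ is $\alpha^{d(d+1)-pN}$ times the value of $D(0;\mathbf y)$ at the index $(j-n,x)$. Lemma 4.3 then gives
$$\langle|D(i;\alpha\mathbf y)|^q\rangle\le\alpha^{-2p}\langle|D(0;\mathbf y)|^q\rangle\le C\alpha^{-2p}\Delta^\theta, \tag{4.6}$$
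where $C$ and $\theta$ do not depend on $\alpha$.

The divided difference of order $\nu$ of $D(i;\cdot)$ on the grid $\alpha Y$ is an average of $\partial^\nu_{\mathbf y}D(i;\cdot)/\nu!$ over the convex hull of this grid. Hence, for a fixed compact $K\subset\mathbb H$,
$$|\partial_{\mathbf y}^\nu D(i;0)|\le C\alpha^{-|\nu|}\sum_{\mathbf y\in Y}|D(i;\alpha\mathbf y)|+C\alpha\sup_K(|F|^2+|G|^2)^{N/2}.$$
We raise this inequality to the power $q$, and use (4.6) and (3.2):
$$\langle\Psi_\nu\rangle=\langle|\partial_{\mathbf y}^\nu D(i;0)|^q\rangle\le C\big(\alpha^{-q|\nu|-2p}\Delta^\theta+\alpha^q\big).$$
It remains to choose $\alpha$ comparable to $\Delta^{\theta/(q|\nu|+2p+q)}$, or to let $\alpha$ tend to $0$ if $\Delta=0$. ∎

### 4.4 Uniqueness up to negligible errors

We use the Wronskian criterion [Kaplansky, 1957]: elements of a differential field are linearly dependent over its constants if and only if their Wronskian vanishes.

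In this paragraph, $F$ and $G$ are moderate, all the $\sigma_k$ and $\Psi_\nu$ are negligible, and $F\ne0$ in $\mathcal A(\mathbb H)$.

**Lemma 4.5.** *We have $S=0$ in $\mathcal A(\mathbb H\times\mathbb H^-)$.*

*Proof.* Consider the Wronskian, with respect to $y$, of the $N$ functions $y^kA(w+2iy,y)$ and $y^kB(w+2iy,y)$. It equals
$$\big(\partial_{y_2}\partial_{y_3}^2\cdots\partial_{y_N}^{N-1}D\big)(w;y,\dots,y)=\sum_ly^l\,h_l(w+2iy), \tag{4.7}$$
where the sum is finite and each $h_l$ is a polynomial in $F$, $G$ and their derivatives.

Since the $\Psi_\nu$ are negligible, all the $y$-derivatives of (4.7) at $y=0$ vanish in $\mathcal A(\mathbb H)$. The $l$-th one is $l!\,h_l$ plus a combination of derivatives of $h_0,\dots,h_{l-1}$. By induction, all the $h_l$ are zero.

Now fix any sequence $w=(w_n)$ in a compact subset of $\mathbb H^-$, and set $y=(z-w)/2i$. Then $y^kA(z,y)$ and $y^kB(z,y)$ are elements of $\mathcal A(\mathbb H)$, and their Wronskian is a constant multiple of $\sum_ly^lh_l(z)=0$. By lemma 3.2(iii), they are linearly dependent over $\mathbb K$. So there are $P,Q\in\mathbb K[y]$, of degree at most $d$ and not both zero, such that
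$$P(y)A(z,y)=Q(y)B(z,y)\quad\text{in }\mathcal A(\mathbb H). \tag{4.8}$$

We next choose $w$. As $F\ne0$, there are at most $d$ complex numbers $y$ for which $A(\cdot,y)=0$ in $\mathcal A(\mathbb H)$. Pick distinct powers $y_0,\dots,y_{2d}\ge1$ of $a$ which are not among them. Assume that $S\ne0$. By lemma 3.2, the product
$$S(z,w)\prod_{l=0}^{2d}A(w+2iy_l,y_l)$$
is not zero in $\mathcal A(\mathbb H\times\{-2<\operatorname{Im}w<0\})$. It is therefore not negligible along some sequence $(z_n,w_n)$ which stays in a compact set. For this $w=(w_n)$, we have $S(\cdot,w)\ne0$ in $\mathcal A(\mathbb H)$, and $A(w+2iy_l,y_l)\ne0$ in $\mathbb K$ for each $l$.

At $z=w+2iy_l$, the non-zero vector $(A,B)\in\mathbb K^2$ satisfies $PA=QB$ by (4.8), and $\tilde AA=\tilde BB$ by (4.5). So the polynomial
$$P(y)\tilde B(w,y)-Q(y)\tilde A(w,y)$$
vanishes at each $y_l$. Its degree is at most $2d$, hence it is zero. Together with (4.8), this gives
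$$PS=B(Q\tilde A-P\tilde B)=0,\qquad QS=A(Q\tilde A-P\tilde B)=0 .$$
Thus $S(\cdot,w)=0$, which is a contradiction. ∎

**Lemma 4.6.** *We have $G=cF$ in $\mathcal A(\mathbb H)$, for a sequence $c=(c_n)$ with $|c_n|=1$.*

*Proof.* Let $\mathcal F$ be the field of fractions of $\mathcal A(\mathbb H\times\mathbb H^-)$. We consider the subfields $\mathcal F_1=\ker\partial_w$ and $\mathcal F_2=\ker\partial_z$. By lemma 3.2, $\mathcal F_1\cap\mathcal F_2=\mathbb K$.

In characteristic zero, an element which is algebraic over the kernel of a derivation belongs to this kernel. So each of $w$ and $y=(z-w)/2i$ is transcendental over $\mathcal F_1$, and each of $z$ and $y$ is transcendental over $\mathcal F_2$.

The polynomials $A\in\mathcal F_1[y]$ and $\tilde A\in\mathcal F_2[y]$ have constant terms $F$ and $F^*$, so they are not zero. By lemma 4.5, $B$, $\tilde B$ and $G$ are not zero either, and we can define
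$$\Gamma=\frac BA=\frac{\tilde A}{\tilde B}.$$

We first show that $\Gamma\in\mathbb K(z,y)$. This is a form of Hurwitz's theorem on separately rational functions. The field $\mathcal F_1(w)$ is stable under $\partial_z$, and its constants for $\partial_z$ are $\mathbb K(w)$. Indeed, let $u/v$ be such a constant, with $u,v\in\mathcal F_1[w]$ coprime and $v$ monic. Then $v$ divides $\partial_zv$, which has a smaller degree, so $\partial_zv=0$ and $\partial_zu=0$.

The elements $y^kA$ and $y^kB$ $(0\le k\le d)$ of $\mathcal F_1(w)$ are linearly dependent over $\mathcal F_2$, because $S=0$. Their Wronskian for $\partial_z$ vanishes, so they are linearly dependent over $\mathbb K(w)$. Hence $\Gamma\in\mathbb K(w,y)=\mathbb K(z,y)$.

We now expand $\Gamma$ as a formal series in $y$, in two ways. Over $\mathcal F_1$, with $r=G/F$,
$$\Gamma=B/A=r-it_1(\partial_zr)\,y+O(y^2).$$
Since $\Gamma\in\mathbb K(z)(y)$, it follows that $r=\gamma(z)$ for a rational function $\gamma$ with coefficients in $\mathbb K$. Moreover, $\Gamma$ is a quotient of two polynomials in $(z,y)$ whose denominator is not divisible by $y$. We substitute $z=w+2iy$ in this quotient and expand over $\mathcal F_2$:
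$$\Gamma=\gamma(w)+i(2-t_1)\gamma'(w)\,y+O(y^2).$$
On the other hand, with $\tilde r=F^*/G^*$,
$$\Gamma=\tilde A/\tilde B=\tilde r+i\bar t_1(\partial_w\tilde r)\,y+O(y^2).$$
So $\tilde r=\gamma(w)$ and $(2-t_1-\bar t_1)\gamma'(w)=0$. As $\operatorname{Re}t_1\ne1$, $\gamma$ is a constant $c\in\mathbb K$.

Finally, $0=S=(1-|c|^2)A\tilde A$. So $1-|c_n|^2$ is negligible, and we may replace $c_n$ by a number of modulus $1$. ∎

### 4.5 Proof of theorem 4.1

Consider the functional
$$\Phi(F,G)=\min_{|c|=1}\sum_{|k|\le R}a^{2kp}\int_{-R}^R\big|(B-cA)(t+ia^k,a^k)\big|^2dt .$$
By (4.4), $\langle\Phi\rangle=d_R(f,g)^2$.

Let $F,G$ be moderate, with all the $\sigma_k$ and $\Psi_\nu$ negligible. If $F=G=0$ in $\mathcal A(\mathbb H)$, then $\Phi$ is negligible. Otherwise, we may assume by symmetry that $F\ne0$, and $\Phi$ is negligible by lemma 4.6.

The $\sigma_k$ and $\Psi_\nu$ form a countable family of controlled functionals. By lemma 3.3,
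$$d_R(f,g)^2\le C\Delta^\theta\le C\|Uf-Ug\|^\theta .\qquad∎$$

**Remark 4.7.** We have $e_R(0,0)\le d_{R+1}(f,g)$. So on any fixed box, $Wf$ is determined up to one constant phase, with a Hölder estimate which is uniform in $f$.

## 5 Other wavelets

### 5.1 Generic wavelets

The result cannot hold for all wavelets. If $\hat\psi$ has compact support in $(0,\infty)$, take $f_1,f_2$ whose wavelet transforms are non-zero and live on disjoint sets of scales. Then $U(f_1+f_2)=U(f_1-f_2)$, while $d_R(f_1+f_2,f_1-f_2)>0$ for large $R$. The next theorem shows that such wavelets are exceptional.

**Theorem 5.1.** *There is a dense $G_\delta$ subset of $\mathcal S_p$ whose elements have the following property. For each $R$ and $\eta>0$, there exists $\varepsilon>0$ such that, for all $f,g\in L^2_+$ of norm at most $1$,*
$$\|Uf-Ug\|\le\varepsilon\quad\Longrightarrow\quad\|Wg-e^{i\phi}Wf\|+V_R(f,\phi)\le\eta\ \text{ for some phase }\phi .$$

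*Proof.* Let $O_R$ be the set of $\psi\in\mathcal S_p$ such that, for some $\varepsilon>0$,
$$\sup\{d_R(f,g):\|f\|_2,\|g\|_2\le1,\ \|Uf-Ug\|\le\varepsilon\}<1/R .$$
When $\psi$ is replaced by $\psi'$, the quantity $\|Uf-Ug\|$ changes by at most $2\|\psi-\psi'\|_*$. By (2.1), $d_R(f,g)$ changes by at most $2\sqrt{2R(2R+1)}\,\|\psi-\psi'\|_*$. If $\psi\in O_R$, every $\psi'$ close enough to $\psi$ thus satisfies the condition with $\varepsilon/2$. So $O_R$ is open.

The functions $T(\omega)e^{-\omega}$, with $T$ a polynomial, are dense in the Schwartz space of $[0,\infty)$. Indeed, a continuous linear form on this space is a tempered distribution supported in $[0,\infty)$. If it annihilates all these functions, its Laplace transform vanishes to infinite order at $1$, so it is zero.

After a small change of two coefficients of $T$, we have $T(0)\ne0$ and $\operatorname{Re}(T'(0)/T(0))\ne1$. The wavelet is then of the form (4.1), with a constant $\rho$, and belongs to $O_R$ by theorem 4.1. So $O_R$ is dense.

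By Baire's theorem, $\bigcap_RO_R$ is a dense $G_\delta$. For a wavelet in this set, each $d_R(f,g)$ tends to $0$ uniformly with $\|Uf-Ug\|$, because $d_R$ increases with $R$. Proposition 2.2 concludes the proof. ∎

### 5.2 Wavelets of Morlet type

We now take
$$\hat\psi(\omega)=\omega^pe^{-(\omega-\xi)^2/2}1_{\omega>0},\qquad\xi>0 .$$
For an integer $p$, this is a multiple of the analytic part of the $p$-th derivative of $e^{i\xi t-t^2/2}$. We assume here that all scales are observed. Let $\psi^s$ have Fourier transform $\hat\psi(s\omega)$, and set
$$\Delta=\int_0^\infty\big\||f\star\psi^s|^2-|g\star\psi^s|^2\big\|_1\frac{ds}s .$$

**Theorem 5.2.** *For each $R$, there exist $C,\theta>0$ such that, for all $f,g\in L^2_+$ of norm at most $1$,*
$$\sum_j\int\min_{|c|=1}\ \sup_{|t|\le R,\ a^{-R}\le s\le a^R}\big|(g-cf)\star\psi^{sa^j}(x+a^jt)\big|^2dx\le C\Delta^\theta .$$
*In particular, $d_R(f,g)^2\le C\Delta^\theta$.*

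*Proof.* Let $\Omega=\{(z,s)\in\mathbb C^2:|\arg s|<\pi/4\}$ and
$$F_{j,x}(z,s)=\frac1{2\pi}\int_0^\infty\hat f(\omega)\hat\psi(sa^j\omega)e^{i\omega(x+a^jz)}d\omega .$$
As before, (3.2) follows from Plancherel's formula. With primes denoting $\partial_z$, these functions satisfy
$$LF:=s\,\partial_sF-pF-s^2F''+i\xi sF'=0 .$$
Let $I$ be the real cube $[0,a-1]\times[1,a]$. The functionals $\int_I\big||F|^2-|G|^2\big|$ and $\int_I(|LF|^2+|LG|^2)$ are controlled. By lemmas 3.2 and 3.3, it is enough to prove that, in $\mathcal A(\Omega)$, the relations $LF=LG=0$ and $FF^*=GG^*$ imply $G=cF$ with $|c|=1$.

If one of $F,G$ is zero, so is the other. Otherwise, set
$$r=G/F=F^*/G^*,\qquad u=F'/F,\qquad v=(G^*)'/G^* .$$
Both $F$ and $rF$ solve the equation, and both $G^*$ and $rG^*$ solve the conjugate equation. Hence
$$s\,\partial_sr=s^2(r''+2ur')-i\xi sr'=s^2(r''+2vr')+i\xi sr' .$$
Assume $r'\ne0$. Then $u-v=i\xi/s$, so $u'=v'$ and
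$$\frac{s\,\partial_sF}F-\frac{s\,\partial_sG^*}{G^*}=s^2(u'+u^2-v'-v^2)-i\xi s(u+v)=0 .$$
Differentiating in $z$ gives $\partial_s(u-v)=0$, which contradicts $u-v=i\xi/s$.

So $r'=0$, and then $\partial_sr=0$. Thus $r\in\mathbb K$, and $|r|=1$ because $FF^*=GG^*$. ∎

## 6 The optimal exponent for Cauchy wavelets

Lemma 3.3 gives no value for $\theta$. For Cauchy wavelets, $\hat\psi(\omega)=\omega^pe^{-\omega}1_{\omega>0}$, we can be precise about the derivative of the phase. We return to discrete scales, with $\Delta$ as in section 4, and define
$$\mathcal J(f,g)=\sum_ja^j\int\big|(f\star\psi_j)(g\star\psi_j)'-(f\star\psi_j)'(g\star\psi_j)\big| .$$
If $\phi_j$ is the argument of $(g\star\psi_j)/(f\star\psi_j)$, then
$$\sum_j\int|f\star\psi_j|\,|g\star\psi_j|\,|a^j\phi_j'|\le\mathcal J(f,g).$$

**Theorem 6.1.** *For Cauchy wavelets and any $a>1$, there is $C$ such that, for all $f,g\in L^2_+$ of norm at most $1$ and all $\delta\in(0,1/e]$ with $\Delta\le\delta$,*
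$$\mathcal J(f,g)\le\delta\,\exp\big(C(\log1/\delta)^{2/3}\big).$$
*In particular, $\mathcal J\le C_\theta\Delta^\theta$ for every $\theta\in(0,1)$. This inequality is false for $\theta=1$.*

*Principle of the proof.* The full proof of the upper bound is in appendix C. In lemma 4.3, the loss in the exponent comes from the places where $|F|^2+|G|^2$ changes by a large factor within one box. The logarithm of this function is subharmonic, so such changes cannot be large at most scales. We select the scales where they are small, and replace the divided difference of lemma 4.4 by an interpolation of high order.

*Proof of the optimality.* Take an integer $m>p+1$ and $\lambda>0$, and set
$$u_\pm(z)=(z+i)^{-m}e^{\pm\lambda/(z+i)} .$$
The integrals $\iint_{\mathbb H}|u_\pm|^2y^{2p-1}dx\,dy$ are finite. By the Paley–Wiener theorem for Bergman spaces, there are $f,g\in L^2_+$ with $F_{0,0}=u_++u_-$ and $G_{0,0}=u_+-u_-$.

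The difference of the squared moduli of these two functions is at most $4|z+i|^{-2m}$, so $\Delta$ is bounded independently of $\lambda$. Their Wronskian is $-4\lambda(z+i)^{-2m-2}$, so $\mathcal J$ is a positive multiple of $\lambda$. The ratio $\mathcal J/\Delta$ is therefore unbounded, and it does not change when $f$ and $g$ are multiplied by the same constant. ∎

## 7 Conclusion

For a dense class of wavelets, and for a generic wavelet, two signals have close scalograms only if their wavelet transforms are close up to a phase which is slow in time and scale, outside a region of small energy. Conversely, every such phase produces a pair of close scalograms. The description of the instabilities proposed by Mallat and Waldspurger is thus complete for these wavelets, with no assumption on the signals.

Several questions are not settled here. The exponent of theorem 4.1 is not explicit, and we do not know whether the condition $\operatorname{Re}t_1\ne1$ is necessary. Theorem 5.1 gives no rate and does not decide the case of a prescribed wavelet. In particular, our stability result for wavelets of Morlet type needs a continuum of scales.

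## A Bounds for holomorphic functions

These are standard forms of the two-constants theorem and of the minimum modulus theorem; see [Ransford, 1995] for background.

*Proof of lemma 3.1(i).* Translate the center of $I$ to $0$. Choose $r$ such that $[-r,r]^m\subset I$ and the closed polydisc of radius $r$ lies in $\Omega$. Set $I'=[-r/2,r/2]^m$.

Let $K_0$ be a closed disc inside the half-disc $\{|\zeta|<r,\ \operatorname{Im}\zeta>0\}$. Seen from a point of $K_0$, the harmonic measure of the half-disc dominates a fixed multiple of the Lebesgue measure on $[-r/2,r/2]$. If $|h|\le1$ on the polydisc, then $\log|h|$ is non-positive and subharmonic in each variable. Treating the variables in turn, we get
$$\sup_{K_0^m}\log|h|\le c\int_{I'}\log|h|$$
for some $c>0$.

Hadamard's three-circle theorem, applied along finitely many chains of balls, gives a compact $K'$ and $\tau'>0$ such that $\sup_K|h|\le(\sup_{K_0^m}|h|)^{\tau'}$ when $|h|\le1$ on $K'$. We add the polydisc to $K'$ and combine the two inequalities. ∎

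*Proof of lemma 3.1(ii).* A Möbius map sends $K'$ to the unit disc, and a point where $|h|$ attains its maximum over $K$ to $0$. It sends $K$ into $\{|\zeta|<r_0\}$, where $r_0<1$ depends only on $K$ and $K'$. Fix $r_1\in(r_0,1)$.

We may assume $h(0)\ne0$. Write $h$ as a Blaschke product times a function $h_0$ without zeros, with $|h_0|\le1$. By Harnack's inequality, $|h_0|\ge|h_0(0)|^C$ on $|\zeta|\le r_1$.

A Blaschke factor whose zero has modulus $t$ is at least $|r-t|/(1-rt)$ in modulus on the circle $|\zeta|=r$. Moreover,
$$\int_{r_0}^{r_1}\log\frac{1-rt}{|r-t|}\,dr\le C(1-t)\le C\log\frac1t .$$
Summing over the zeros, we see that the average over $r\in[r_0,r_1]$ of $\max_{|\zeta|=r}\log(1/|h|)$ is at most $C\log(1/|h(0)|)$. So one of these circles is suitable. ∎

## B Proof of lemma 3.2

(i) This follows from (3.1).

(ii) Let $h$ and $\tilde h$ be non-zero. Choose a compact $K$ on which neither is negligible, and take $I',K',\tau$ from lemma 3.1(i). After dividing by non-zero elements of $\mathbb K$, we may assume that $|h_n|,|\tilde h_n|\le1$ on $K'$. For each $\eta>0$ and almost all $n$, both suprema over $K$ exceed $\delta_n^\eta$, so
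$$\frac1{|I'|}\int_{I'}\log|h_n\tilde h_n|\ge\frac{2\eta}\tau\log\delta_n .$$
Hence $\sup_{I'}|h_n\tilde h_n|\ge\delta_n^{2\eta/\tau}$, and the product is not negligible.

(iii) Let $G/F$ have zero derivatives, with $F\ne0$. Choose a closed ball of radius $r$ such that the concentric ball of radius $3r$ lies in $\Omega$. By (i), it contains points $z_n$ such that $F_n(z_n)$ is not negligible. Set $c_n=G_n(z_n)/F_n(z_n)$ and $H=G-cF$.

Let $z_n'$ maximize $|H_n|$ on the closed ball of center $z_n$ and radius $r/4$. We work in a complex line through $z_n$ and $z_n'$, with the discs of center $z_n$ and radii $r/4$ and $r$. We apply lemma 3.1(ii) to $F_n$, divided by a moderate constant. It gives a circle, enclosing $z_n$ and $z_n'$, on which $\min|F_n|$ is not negligible.

The derivative of $H_n/F_n$ along this circle is negligible. So, for some moderate $c_n'$, the function $H_n-c_n'F_n$ is negligible on the circle, and inside it by the maximum principle. Since $H_n(z_n)=0$, the sequence $c_n'$ is negligible. Hence so is $H_n(z_n')$.

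The points $z_n$ converge along the ultrafilter. So the balls of center $z_n$ and radius $r/4$ contain a fixed ball for almost all $n$, and $H=0$ by (i). ∎

## C Proof of theorem 6.1

Here $T=\rho=1$, so $S(z,w)=F(z)F^*(w)-G(z)G^*(w)$. We write
$$E=|F|^2+|G|^2,\qquad J=FG'-F'G,\qquad\sigma=\sigma_0+\sigma_1,\qquad b=2(a-1).$$
Then $\mathcal J=\langle|J(i)|\rangle$, which is finite by (3.2), and $\langle\sigma\rangle\le2\Delta$. We fix a closed disc $K_0\subset\mathbb H$ containing $i$ and $i+ib$.

**Lemma C.1.** *There are a closed disc $K$ with $K_0\subset K\subset\mathbb H$, and constants $C$ and $\tau\in(0,1]$, such that, for all holomorphic $(F,G)\ne(0,0)$ on $\mathbb H$,*
$$|F(i)G(i+ib)-G(i)F(i+ib)|\le CL^C\sigma^\tau\chi^{1-\tau},$$
*where $L=\sup_KE/\sup_{K_0}E$ and $\chi=\sigma+\sup_K|J|$.*

*Proof.* We take closed discs $K_0\subset K_1\subset K_2\subset K_3\subset K$ in $\mathbb H$. Each one lies in the interior of the next, and each is chosen large enough in terms of the previous ones and of $a$. By homogeneity and symmetry, we may assume that $\sup_KE=1$ and $\sup_{K_0}|F|^2\ge1/(2L)$. The sign $\lesssim$ denotes an inequality up to a factor $CL^C$.

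By lemma 3.1(ii), $|F|\gtrsim1$ on a circle which lies in $K$ and encloses $K_3$. We integrate $(G/F)'=J/F^2$ along this circle and use the maximum principle. This gives a constant $c$ such that $|c|\lesssim1$ and $|G-cF|\lesssim\chi$ on $K_3$. Hence
$$\big|S(z,w)-(1-|c|^2)F(z)F^*(w)\big|\lesssim\chi\qquad\text{for }z,\bar w\in K_3 .$$
By (3.1), $\int_0^1|F(t+i)|^2dt\gtrsim1$. Since $\sigma_0\le\chi$, we deduce $\big|1-|c|^2\big|\lesssim\chi$. So $|S(z,w)|\lesssim\chi$ for $z,\bar w\in K_3$. The bound on $G-cF$ also shows that
$$Q(z)=F(z)G(z+ib)-G(z)F(z+ib)$$
satisfies $|Q|\lesssim\chi$ on $K_2$.

The function $\zeta\mapsto S(\zeta+ia,\zeta-ia)$ is holomorphic on the strip $|\operatorname{Im}\zeta|<a$, and its $L^1$ norm on $[0,1]$ is $\sigma_1$. We apply (3.1) at the points $\zeta=t+i(a-1)$, $t\in[0,1]$. For $z=t+i$, it gives
$$|S(z+ib,\bar z)|\lesssim\sigma^{\tau_1}\chi^{1-\tau_1}.$$
From the identity
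$$\overline{F(z)}\,Q(z)=G(z+ib)\,S(z,\bar z)-G(z)\,S(z+ib,\bar z),$$
we get $\int_0^1|FQ|(t+i)\,dt\lesssim\sigma^{\tau_1}\chi^{1-\tau_1}$. As $|FQ|\lesssim\chi$ on $K_2$, a second use of (3.1) gives $|FQ|\lesssim\sigma^\tau\chi^{1-\tau}$ on $K_1$.

Finally, $|F|\gtrsim1$ on a circle which lies in $K_1$ and encloses $K_0$. The maximum principle for $Q$ concludes the proof. ∎

*Proof of theorem 6.1.* Let $\Lambda=\log(1/\delta)\ge1$, $n=\lceil\Lambda^{2/3}\rceil$ and $\alpha_k=a^{-k}$. Let $K^+\subset\mathbb H$ be a closed disc containing $K$ in its interior. Fix $k_0\ge0$ such that $\alpha_{k_0}K^+\subset\{\operatorname{Im}z\le1/2\}$ and $4b\alpha_{k_0}\le1$. We use the indices $k_0<k\le k_0+2n$, and set
$$s=\tfrac12\alpha_{k_0+2n}\min_{K^+}\operatorname{Im}z\le\tfrac14,\qquad d\mu(t)=\frac{dt}{\pi(1+t^2)} .$$

In the first three parts, $(F,G)=(F_{j,x},G_{j,x})$ is a fixed non-zero pair. We set
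$$M=\int E(t+is)\,d\mu(t),\qquad\kappa=\delta M,\qquad v=\log(1+E/\kappa).$$

**First part: selection of the scales.** The function $v$ is smooth, non-negative, subharmonic and bounded on $\operatorname{Im}z\ge s$. So the Laplacian of $v^2$ is at least $2|\nabla v|^2$. By concavity of $t\mapsto\log^2(e+t)$,
$$\int v(t+is)^2d\mu(t)\le\log^2(e+1/\delta)\le C\Lambda^2 .$$
On the band $2s\le y\le1/2$, the Green function of $\{\operatorname{Im}z>s\}$ with pole $i+is$ is at least $cy/(1+t^2)$ at the point $t+iy$. The Riesz representation of $v^2\ge0$ thus gives
$$\iint_{2s\le y\le1/2}|\nabla v(t+iy)|^2\frac y{1+t^2}\,dt\,dy\le C\Lambda^2. \tag{C.1}$$

Let
$$o_k(t)=\sup_{t+\alpha_kK}v-\sup_{t+\alpha_kK_0}v\ \ge0 .$$
The second supremum is at least the average of $v$ over $t+\alpha_kK_0$. The mean value inequality and the Poincaré inequality on $K^+$ therefore give
$$o_k(t)^2\le C\iint_{t+\alpha_kK^+}|\nabla v|^2 .$$
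A given point $t'+iy$ belongs to $t+\alpha_kK^+$ for a bounded number of indices $k$, and for $t$ in a set of $\mu$-measure at most $Cy/(1+t'^2)$. By (C.1), $\sum_k\int o_k^2\,d\mu\le C\Lambda^2$. So we can select $n$ of the $2n$ indices such that
$$\int o_k\,d\mu\le C\Lambda/\sqrt n\le Cn. \tag{C.2}$$

**Second part: estimate at a selected scale.** Let $\zeta_k=b\alpha_k$ and
$$Q_k(z)=F(z)G(z+i\zeta_k)-G(z)F(z+i\zeta_k).$$
Let $Y_k(t)$ be the value of $\sigma^\tau\chi^{1-\tau}$ for the pair $\big(F(t+\alpha_k\,\cdot),G(t+\alpha_k\,\cdot)\big)$.

If $E\le\kappa$ on $t+\alpha_kK_0$, then $|Q_k(t+i\alpha_k)|\le\kappa$. Otherwise, the ratio $L$ of this pair is at most $2e^{o_k(t)}$, and we apply lemma C.1. In both cases,
$$|Q_k(t+i\alpha_k)|\le Ce^{Co_k(t)}\big(\kappa+Y_k(t)\big).$$
The function $Q_k$ is bounded on $\operatorname{Im}z\ge\alpha_k$. So $\log|Q_k(i)|$ is at most the average of $\log|Q_k(t+i\alpha_k)|$ for a Poisson measure, and this measure is at most $2\mu$. By (C.2) and Jensen's inequality,
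$$|Q_k(i)|\le e^{Cn}\Big(\delta M+\int Y_k\,d\mu\Big). \tag{C.3}$$

**Third part: interpolation.** The function
$$h(\zeta)=\frac{F(i)G(i+i\zeta)-G(i)F(i+i\zeta)}{i\zeta}$$
is holomorphic for $|\zeta|<1$. It satisfies $h(0)=J(i)$ and $|h(\zeta_k)|\le e^{Cn}|Q_k(i)|$. By subharmonicity of $E$, we have $|h|\le CM$ on the circle $|\zeta|=1/2$.

We interpolate $h$ at the $n$ selected points $\zeta_k$. The Lagrange weights at $0$ are bounded, since
$$\prod_{l\ne k}|1-\zeta_k/\zeta_l|^{-1}\le\prod_{r\ge1}(1-a^{-r})^{-2}.$$
By Hermite's integral formula on $|\zeta|=1/2$, the interpolation error at $0$ is at most
$$CM\prod_k(4\zeta_k)\le CMa^{-n^2/2}\le C\delta M .$$
With (C.3), this gives
$$|J(i)|\le e^{Cn}\Big(\delta M+\sum_{k=k_0+1}^{k_0+2n}\int Y_k\,d\mu\Big). \tag{C.4}$$
This bound no longer depends on the selection.

**Fourth part: summation over $(j,x)$.** By (4.2), $\langle M\rangle\le Cs^{-2p}\le e^{Cn}$.

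The supremum of $|J|$ over $K$ is at most $C\int|J(t+ia^{-l})|\,d\mu(t)$, for a fixed $l$ such that the line $\operatorname{Im}z=a^{-l}$ lies below $K$. By (4.3), $\langle\sup_K|J|\rangle\le C\mathcal J$. Hence $\langle\chi\rangle\le C(\delta+\mathcal J)$. By (4.3) again and Hölder's inequality,
$$\Big\langle\int Y_k\,d\mu\Big\rangle=\alpha_k^{-2p}\langle\sigma^\tau\chi^{1-\tau}\rangle\le e^{Cn}\delta^\tau(\delta+\mathcal J)^{1-\tau}.$$
Summing (C.4) over $(j,x)$, we obtain
$$\delta+\mathcal J\le e^{Cn}\delta^\tau(\delta+\mathcal J)^{1-\tau}.$$
Since $\mathcal J$ is finite, $\mathcal J\le e^{Cn/\tau}\delta$. As $n\le2\Lambda^{2/3}$, this is the stated bound. ∎
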